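# A short proof of the Beck–Stapledon theorem on Veronese numerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck and Stapledon proved that the $n$-th Veronese transform of a polynomial of degree at most $d$ with nonnegative integer coefficients and constant term $1$ has simple negative roots once $n$ exceeds a bound depending only on $d$. Under Hibi's inequalities, its coefficients also increase in alternating order. We prove the whole theorem by applying one convexity observation twice, with no coefficient estimates, root bounds or interlacing. A separate short argument shows that the best threshold in the full theorem is $n\ge d+2$.

## 1. Introduction

Fix $d\ge 1$. For $h=h_0+h_1t+\dots+h_dt^d$ and $n\ge1$, define $U_nh=\sum_{i=0}^d h_i(n)t^i$ by

$$
\frac{h(t)}{(1-t)^{d+1}}=\sum_{m\ge0}g(m)t^m,\qquad \frac{U_nh(t)}{(1-t)^{d+1}}=\sum_{m\ge0}g(nm)t^m .
$$

For $e\ge1$, the Eulerian polynomial is

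$$
A_e(t)=\sum_{i=1}^e A(e,i)t^i=(1-t)^{e+1}\sum_{m\ge0}m^et^m .
$$

Let $\rho_1<\dots<\rho_d=0$ be the roots of $A_d$. The following is [BS, Theorem 1.2], except that we allow real coefficients.

**Theorem 1 (Beck–Stapledon).** *There are positive integers $m_d,n_d$, depending only on $d$, such that the following hold for all $n\ge n_d$ and all $h$ of degree at most $d$ with nonnegative coefficients and $h_0=1$.*

*(a) $U_nh$ has real roots $\beta_1(n)<\dots<\beta_d(n)<0$, and $\beta_i(n)\to\rho_i$ as $n\to\infty$.*

*(b) The coefficients $h_0(n),\dots,h_d(n)$ are positive and strictly log-concave, and $h_i(n)<m_dh_d(n)$ for all $i$.*

*(c) If moreover*

$$
h_0+\dots+h_{i+1}\ge h_d+\dots+h_{d-i}\qquad(0\le i\le\lfloor d/2\rfloor-1),\tag{H}
$$

*then*

$$
h_0=h_0(n)<h_d(n)<h_1(n)<h_{d-1}(n)<\dots<h_{\lfloor (d+1)/2\rfloor}(n)<m_dh_d(n).
$$

### Previous work

For a fixed $h$, a rescaling of $U_nh$ tends to $A_d$. This is due to Brenti and Welker [BW]; see also Diaconis and Fulman [DF, Theorem 5.1]. The content of Theorem 1 is that the constants do not depend on $h$.

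Beck and Stapledon obtain this by expanding $g$ in powers of $m$. They bound its coefficients with the Betke–McMullen inequalities, which involve Stirling numbers. For (c), they derive a second family of such inequalities by reciprocity. They also bound the top two coefficients of $g$ from below using integrality, and then apply Cauchy's root bound to several polynomials in $n$.

Later work gives explicit thresholds.

- Jochemko [J1] proved, using interlacing sequences, that the roots are real for $n\ge s:=\deg h$ and simple for $n>s$. Zhang [Z] gave another proof of real-rootedness, based on interlacing results of Fisk [F].
- Higashitani [Hi] proved the strict alternating chain in (c) for Ehrhart numerators when $n>\max(s,d+1-s)$. His proof is a long matching argument on coefficients and uses inequalities of Stanley as well as those of Hibi.
- Jochemko [J2] and Athanasiadis and Tzanaki [AT] used interlacing to obtain nonnegative real-rooted symmetric decompositions of $U_nh$ for $n\ge d+1$ (and sometimes for smaller $n$), under partial-sum hypotheses. These imply the alternating chain with weak inequalities.

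Recently Nill [N] proved real-rootedness for Ehrhart numerators of lattice polytopes of large width. He deduces convergence to $A_d$ from a lattice-point estimate of Basu and Oertel. That result does not cover general $h$ or part (c).

### What is new

Section 2 is a complete proof of Theorem 1 in about a page. After division by $h(1)$, every admissible $h$ is a convex combination of the same finitely many monomials, so convergence to $A_d$ is automatically uniform. Every strict inequality satisfied by $A_d$ then passes to the rescaled $U_nh$. The only comparisons left are those in which $A_d$ has a tie, and the same limit in degree $d-1$ decides them.

The limit for fixed $h$ and the two formal identities below are known. The simplification is that convexity replaces all the estimates in [BS]. It removes both families of Betke–McMullen inequalities, the lower bounds, integrality and Cauchy's bound. It also needs none of the interlacing or matching arguments of the later papers.

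Section 3 is not needed for Theorem 1. It addresses the question in [BS] about the best $n_d$.

**Theorem 2.** *Theorem 1 holds with $n_d=d+2$ and $m_d=(d+1)^d$. It fails for every smaller $n_d$, whatever $m_d$ is.*

The assertion about roots in Theorem 2 is due to [J1], and the alternating chain for Ehrhart numerators is due to [Hi]. Our contribution there is a short direct proof of the full statement under (H) alone.

### Facts used

We use two textbook facts, both also used in [BS]. First, by Newton's inequalities, a real-rooted polynomial with positive coefficients has strictly log-concave coefficients. Second, $A_e$ has $e$ simple real roots, and

$$
A(e,i)=A(e,e+1-i),\qquad 0=A(e,0)<1=A(e,1)<\dots<A(e,\lfloor (e+1)/2\rfloor).\tag{E}
$$

See [C, pp. 242–244 and 292], or the few lines in the appendix.

## 2. Proof of Theorem 1

Put $S=1+t+\dots+t^{n-1}$ and $E\big(\sum f_mt^m\big)=\sum f_{nm}t^m$. For a polynomial $p$ and $e\ge1$, let

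$$
U_n^{(e)}p=(1-t)^{e+1}\,E\!\left(\frac{p}{(1-t)^{e+1}}\right)=E\big(p\,S^{e+1}\big).\tag{1}
$$

The second equality, familiar from [BW, BS], holds because $(1-t)E(F)=E((1-t^n)F)$. Thus $U_n=U_n^{(d)}$ and $h_0(n)=h_0=1$. If $\deg p\le e+1$, then $\deg U_n^{(e)}p\le e+1$.

**Lemma 3.** *Fix $e\ge1$. As $n\to\infty$,*

$$
\frac{e!}{p(1)\,n^e}\,U_n^{(e)}p\ \longrightarrow\ A_e
$$

*coefficientwise, uniformly over all $p\ne0$ of degree at most $e+1$ with nonnegative coefficients.*

*Proof.* First let $p=t^j$. The coefficient of $t^m$ in $E\big(t^j/(1-t)^{e+1}\big)$ is $\binom{nm-j+e}{e}$, read as $0$ if $nm<j$. After multiplication by $e!/n^e$, it tends to $m^e$ for each $m\ge0$. Multiplying the series by $(1-t)^{e+1}$ gives the claim for $t^j$.

For general $p=\sum p_jt^j$, the left side is a convex combination of these $e+2$ sequences, with weights $p_j/p(1)$. In each coefficient, its error is therefore at most the largest of their errors. ∎

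Below, "for large $n$" means for all $n$ beyond a bound independent of $h$.

**Step 1: coefficients.** Let $m_d=1+\max_iA(d,i)$. Consider the homogeneous strict inequalities

$$
c_i>0\ \ (1\le i\le d),\qquad c_i<m_dc_d\ \ (0\le i\le d),\qquad c_i<c_{d-i}\ \ (0\le i<d/2).
$$

By (E), they hold for $c_i=A(d,i)$, since $A(d,d)=1$ and $A(d,d-i)=A(d,i+1)$. By Lemma 3 with $e=d$, they hold for $c_i=h_i(n)$ for large $n$.

**Step 2: roots.** Choose $\varepsilon>0$ so that the $d$ intervals $[\rho_i-\varepsilon,\rho_i+\varepsilon]$ are disjoint. Then $A_d$ has opposite signs at the two ends of each interval. By Lemma 3, so does $U_nh$ for large $n$. Since $\deg U_nh\le d$, it has one simple root in each interval and no other roots.

The coefficients of $U_nh$ are positive, so these roots are negative, and Newton's inequalities give strict log-concavity. One fixed $\varepsilon$ provides the threshold. Letting $\varepsilon\to0$ gives $\beta_i(n)\to\rho_i$, even uniformly in $h$. This proves (a) and (b).

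**Step 3: the ties.** Assume (H). The only inequalities of (c) not given by Step 1 are

$$
h_{d+1-k}(n)<h_k(n)\qquad(1\le k\le d/2),
$$

so we may assume $d\ge2$. Write $p^*(t)=t^{d+1}p(1/t)$. Since $h-h^*$ vanishes at $1$, we have $h-h^*=(1-t)a$, where $a=\sum_{j=0}^d a_jt^j$ has coefficients

$$
a_0=1,\qquad a_j=(h_0+\dots+h_j)-(h_d+\dots+h_{d+1-j})\quad(1\le j\le d).
$$

Condition (H) says that $a_j\ge0$ for $j\le d/2$. Also $a_j=a_{d-j}$, because $*$ changes the sign of $h-h^*$. So $a$ is nonzero and has nonnegative coefficients.

As $S$ is palindromic, reversing $hS^{d+1}$ in degree $n(d+1)$ gives $h^*S^{d+1}$. The second formula in (1) therefore gives $(U_nh)^*=U_n^{(d)}(h^*)$, and then the first gives

$$
U_nh-(U_nh)^*=U_n^{(d)}\big((1-t)a\big)=(1-t)\,U_n^{(d-1)}a.\tag{2}
$$

(The polynomial $a$ appears in [BS, §2], and this identity in [J2, §3].) Take the coefficient of $t^k$ and apply Lemma 3 to $a$ with $e=d-1$. Uniformly over all $h$ satisfying (H),

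$$
\frac{(d-1)!}{a(1)\,n^{d-1}}\big(h_k(n)-h_{d+1-k}(n)\big)\ \longrightarrow\ A(d-1,k)-A(d-1,k-1).
$$

By (E), the limit is positive for $1\le k\le d/2$. Hence (c) holds for large $n$. Take $n_d$ to be the largest of the thresholds in the three steps. ∎

## 3. Complement: the best threshold

We keep the notation $S$, $E$, $a$. The first lemma is a standard unimodality statement.

**Lemma 4.** *Let $n,r\ge2$, $N=r(n-1)$ and $S^r=\sum_{i\in\mathbb Z}\gamma_it^i$. Then $\gamma_p<\gamma_q$ whenever $p<q$, $\ 0\le q\le N$ and $p+q<N$.*

*Proof.* Since $\gamma_q=\gamma_{N-q}$, the claim is equivalent to $\gamma_{i-1}<\gamma_i$ for $0\le i\le N/2$. For $r=2$, the coefficients are $1,2,\dots,n,\dots,2,1$. Suppose the claim holds for $r$. Since $(1-t)S^{r+1}=(1-t^n)S^r$, the successive differences of the coefficients of $S^{r+1}$ are $\gamma_i-\gamma_{i-n}$. These are positive for $0\le i\le(N+n-1)/2$, because then $i\le N$ and $2i-n<N$. ∎

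The second lemma is a case of [J1, Theorem 1.1]. We use the same recursion as [F, J1, Z], but one bilinear identity takes the place of the interlacing lemmas. It excludes nonreal roots and multiple roots together.

**Lemma 5.** *If $h$ is as in Theorem 1 and $n>d$, then all roots of $U_nh$ are real and simple.*

*Proof.* Suppose that $z$ is a nonreal root or a multiple real root. By (1), $U_nh(1)>0$, so $z\ne1$. Define an alternating bilinear form on $\mathbb R[t]$, a value of the classical Bézoutian, by

$$
\langle f,g\rangle=\begin{cases}\operatorname{Im}\big(\overline{f(z)}\,g(z)\big)/\operatorname{Im}z,& z\notin\mathbb R,\\ f(z)g'(z)-f'(z)g(z),& z\in\mathbb R.\end{cases}
$$

In both cases, $\langle f,tf\rangle=|f(z)|^2$ and $\langle U_nh,f\rangle=0$ for all $f$.

Given $r\ge0$, put $u_j=E(t^jhS^r)$ for $j\ge0$, so that $u_{j+n}=tu_j$. We prove by induction on $r$ that

1. $\langle u_i,u_j\rangle\ge0$ whenever $i\le j\le i+n$;
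2. $u_j(z)\ne0$ for some $j$.

For $r=0$, we have $u_0=1$, and each $u_j$ is a nonnegative multiple of $t^{\lceil j/n\rceil}$ because $\deg h<n$. Both claims follow, since $\langle t^k,t^k\rangle=0$ and $\langle t^k,t^{k+1}\rangle\ge0$.

Passing from $r$ to $r+1$ replaces $u_j$ by $v_j=u_j+\dots+u_{j+n-1}$. Claim 2 persists because $v_{j+1}-v_j=(t-1)u_j$. For claim 1, let $i\le j\le i+n$ and put

$$
X=u_i+\dots+u_{j-1},\qquad Y=u_j+\dots+u_{i+n-1},
$$

with empty sums equal to $0$. Then $tX=u_{i+n}+\dots+u_{j+n-1}$, so $v_i=X+Y$ and $v_j=Y+tX$. Hence

$$
\langle v_i,v_j\rangle=\langle X,Y\rangle+\langle Y,tX\rangle+\langle X,tX\rangle\ \ge\ |X(z)|^2,\tag{3}
$$

because the first two terms are sums of terms $\langle u_p,u_q\rangle$ with $p<q<p+n$. This completes the induction.

Now take $r=d$, so that $v_0=U_nh$. Let $l$ be least with $u_l(z)\ne0$. Then $l<n$, since $u_{j+n}=tu_j$. By (3),

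$$
0=\langle v_0,v_{l+1}\rangle\ge|u_l(z)|^2>0,
$$

a contradiction. ∎

**Proof of Theorem 2.** Let $n\ge d+2$ and $S^{d+1}=\sum\gamma_it^i$. Its degree is $N=dn+(n-d-1)>dn$. By (1),

$$
h_i(n)=\sum_{j=0}^dh_j\gamma_{in-j}\ \ge\ \gamma_{in}>0\qquad(0\le i\le d).
$$

With Lemma 5, this gives $d$ simple negative roots, and hence strict log-concavity. The limits of the roots were found in Section 2.

For $0\le i<d/2$ and $0\le j\le d$, Lemma 4 gives $\gamma_{in-j}<\gamma_{(d-i)n-j}$, since the larger index lies in $[0,N]$ and the two indices sum to at most $dn<N$. Hence $h_i(n)<h_{d-i}(n)$.

Under (H), for $1\le k\le d/2$, equations (1) and (2) give

$$
h_k(n)-h_{d+1-k}(n)=\sum_{j=0}^da_j\,(\gamma_{kn-j}-\gamma_{kn-j-1})>0,
$$

because $0\le kn-j\le N/2$, all $a_j\ge0$ and $a_0=1$.

For the value of $m_d$, note that every $\gamma_i$ is at most $S(1)^d=n^d$. Also, by symmetry and the congruence $S^{d+1}\equiv(1-t)^{-d-1}\pmod{t^n}$,

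$$
\gamma_{dn-j}=\gamma_{n-d-1+j}=\binom{n-1+j}{d}\ge\binom{n-1}{d}\qquad(0\le j\le d).
$$

Therefore

$$
\frac{h_i(n)}{h_d(n)}\le\frac{n^d}{\binom{n-1}{d}}=d!\prod_{l=1}^d\frac{n}{n-l}<d!\prod_{l=1}^d\frac{d+1}{d+1-l}=(d+1)^d .
$$

For sharpness, take $h=1$, which satisfies (H), and $n=d+1$. Then $S^{d+1}$ is monic of degree $dn$, so $h_d(n)=1=h_0(n)$ and (c) fails. ∎

We do not claim that $(d+1)^d$ is the best value of $m_d$.

## Appendix: the classical facts about $A_e$

The rational functions $F_e=A_e/(1-t)^{e+1}$ satisfy $F_1=t/(1-t)^2$ and $F_{e+1}=tF_e'$. Hence

$$
A(e+1,i)=i\,A(e,i)+(e+2-i)\,A(e,i-1).
$$

By induction, $A_e$ has degree $e$, and $A(e,1),\dots,A(e,e)$ are positive and symmetric with $A(e,1)=1$.

Suppose $A_e$ has $e$ distinct roots in $(-\infty,0]$. Since $F_e$ vanishes at these points and at $-\infty$, Rolle's theorem gives $e$ distinct negative zeros of $F_e'$. Together with $0$, they are the $e+1$ roots of $A_{e+1}$. Finally, the coefficients of $A_e/t$ are symmetric and, by Newton's inequalities, strictly log-concave. This gives (E).
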